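\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm{d}}
\newcommand{\vphi}{\varphi}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[Yamabe Solitons on Warped Products]{A Short Classification of Steady and Shrinking Yamabe Solitons on Warped Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete gradient Yamabe soliton whose potential has no critical point is a warped product over the real line. We give a short elementary proof of the classification of such solitons in the steady and shrinking cases, which is due to C. He and, in its sharp form, to S. Maeta. A steady soliton is a Riemannian product. A non-product shrinker with constant $\rho$ exists exactly when the scalar curvature of the fiber exceeds $(n-1)(n-2)\rho^2$, and it is then unique. The proof rests on two differential identities and a shooting argument. Uniqueness is obtained without first determining the sign or the limit of the scalar curvature.
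\end{abstract}
\maketitle

\section{Introduction}

Self-similar solutions are the natural candidates for the singularity models of a geometric flow. For the Yamabe flow, the ones generated by gradient fields are the \emph{gradient Yamabe solitons}: complete Riemannian manifolds $(M^n,g)$ carrying a function $f$ with
\begin{equation}\label{eqnsoliton}
\Hess f=(R-\rho)g.
\end{equation}
Here $R$ denotes the scalar curvature and $\rho$ is a constant. The soliton is \emph{steady} when $\rho=0$ and is a \emph{shrinker} when $\rho>0$. P. Daskalopoulos and N. Sesum \cite{DS} classified the locally conformally flat solitons of positive sectional curvature. With no curvature assumption, H.-D. Cao, X. Sun and Y. Zhang \cite{CSZ} obtained the following description; see also the earlier work of Y. Tashiro \cite{Tashiro}.

\begin{thmintro}[Cao--Sun--Zhang]
Suppose that the potential $f$ of a complete gradient Yamabe soliton is not constant. If $f$ has a critical point, then the soliton is rotationally symmetric. If it has none, then
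\begin{equation}\label{eqnwarped}
M=\Real\times N^{n-1},\qquad g=\df r^2+\vphi(r)^2\bar g,\qquad \vphi=f'(r)=\abs{\nabla f}>0,
\end{equation}
where $(N,\bar g)$ is complete and has constant scalar curvature $\bar R$.
\end{thmintro}

By a soliton on $\Real\times_\vphi N$ we always mean one of the form \eqref{eqnwarped}, including the normalization $\vphi=\abs{\nabla f}$, as in \cite{He,Maeta}. For such a metric $\Hess f=\vphi' g$, so \eqref{eqnsoliton} says that $R=\vphi'+\rho$. By the formula for the scalar curvature of a warped product, this is the equation
\begin{equation}\label{eqnODE}
2(n-1)\vphi\vphi''=\bar R-(n-1)(n-2)(\vphi')^2-\vphi^2(\vphi'+\rho).
\end{equation}
Complete solitons on $\Real\times_\vphi N$ thus correspond to the positive solutions of \eqref{eqnODE} defined on all of $\Real$, which we call \emph{complete solutions}. The constant ones give the \emph{product solitons}.

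Our purpose is to give a simple proof of the next two theorems. They go back to C. He \cite[Theorems 1.1 and 1.3]{He}. S. Maeta \cite{Maeta} recently proved them in the form stated here, with the sharp threshold in the second; see Remarks \ref{remscaling} and \ref{remearlier}.

\begin{thm}\label{thmsteady}
If $\Real\times_\vphi N^{n-1}$ is a complete gradient steady Yamabe soliton, then $\vphi$ is constant and $\bar R=0$.
\end{thm}

\begin{thm}\label{thmshrinker}
Let $n\geq3$ and $\rho>0$, and let $(N^{n-1},\bar g)$ be complete with constant scalar curvature $\bar R$. A complete non-product gradient Yamabe soliton on $\Real\times_\vphi N$ with constant $\rho$ exists if and only if
\begin{equation}\label{eqnthreshold}
\bar R>(n-1)(n-2)\rho^2 .
\end{equation}
It is unique up to translation in $r$, it has $R>0$, and
\[
\lim_{r\to-\infty}(\vphi,R)=(\infty,0),\qquad
\lim_{r\to\infty}(\vphi,R)=\Big(\sqrt{\bar R/\rho},\,\rho\Big).
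\]
\end{thm}

Let us compare the proofs. In \cite{He}, equation \eqref{eqnODE} is turned into an Abel equation and studied in the phase plane. That argument involves degenerate critical points, trapping regions bounded by inflection curves, and an existence theorem for solutions with a given asymptotic series, and it distinguishes $n<6$, $n=6$ and $n>6$. The proof in \cite{Maeta} treats all dimensions together. In the steady case it runs through the three signs of $\bar R$ and the possible zeros of $\vphi'$ and $\vphi''$, using the derivative of \eqref{eqnODE}. In the shrinking case it first shows that every non-constant complete solution has $R>0$ and satisfies $\vphi'\to-\rho$ as $r\to-\infty$, and then turns to the barriers $\vphi'=-\rho+\gamma\vphi^{-2}$.

Two observations make this case analysis and these a priori estimates unnecessary. The first is that a complete solution which is bounded near $-\infty$ must be constant, by one argument that covers all $\bar R$ and all $\rho\geq0$ (Lemma \ref{lembounded}). Theorem \ref{thmsteady} follows in a few lines. The second is that a suitable difference $D$ of two shrinkers, unless it vanishes, satisfies $\abs{D}'\leq-c\abs{D}^{1+2/(n+2)}$ with $c>0$. It would then blow up at a finite value of $r$, so completeness alone forces uniqueness (Proposition \ref{propunique}). For existence it suffices to shoot between the two lines $\vphi'=0$ and $\vphi'=-\rho$. Beyond calculus, we use only the standard theorems on existence, uniqueness, continuation and continuous dependence for ordinary differential equations.

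\begin{rem}\label{remscaling}
The hypothesis printed in \cite[Theorem 1.3]{He} is
\[
\bar R>\rho\,\tfrac{n-2}{n+2}\big((n-1)(n+2)\big)^{\frac4{n+2}}=(n-1)(n-2)\rho_0\rho,
\]
where $\rho_0=\big((n-1)(n+2)\big)^{-\frac{n-2}{n+2}}$. The proof there is carried out for $\rho=\rho_0$, in which case this is exactly \eqref{eqnthreshold}, and is followed by a rescaling. However, replacing $\vphi(r)$ by $c\vphi(cr)$ replaces $(\bar R,\rho)$ by $(c^4\bar R,c^2\rho)$, so the invariant ratio is $\bar R/\rho^2$ and not $\bar R/\rho$. Theorem \ref{thmshrinker} yields the printed statement except when $\rho_0\rho<\frac{\bar R}{(n-1)(n-2)}\leq\rho^2$, and shows that it fails in that range.
\end{rem}

\begin{rem}\label{remearlier}
As Maeta observed, the reduction to $\bar R>0$ in \cite{He} relies on the inequality $R\geq0$, which \cite{DS} proves only for rotationally symmetric solitons on $\Real^n$. Another proof of Theorem \ref{thmsteady} under the assumption $R\geq0$ is indicated in \cite{MaetaRot}. Like \cite{Maeta}, we make no such assumption. For a round fiber, the shrinkers of Theorem \ref{thmshrinker} also occur as singularity models in the work of Daskalopoulos, J. King and Sesum \cite{DKS}.
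\end{rem}

\begin{rem}
Several of our ingredients are known. The energy $E$ below, and its use with LaSalle's invariance argument \cite{LaSalle}, appear in \cite[Section 4]{Maeta} for $\rho,\bar R>0$. So do the upper bound for $\vphi'$ and an equivalent of \eqref{eqnR}. The function $Q$ is the classical Li\'enard variable, a multiple of $w+z$ in the notation of \cite{He}. The barrier $\vphi'=-\rho$ comes from \cite{He}, as does the linear equation for $D$, which is applied in \cite[Lemma 4.7]{He} to solutions already known to have the same asymptotics. Both papers use the incompleteness caused by $\vphi'\leq-c\vphi^2$. Our approximate extrema are one-dimensional versions of those of H. Omori \cite{Omori}, and the shooting argument is the simplest case of the principle of T. Wa\.zewski \cite{Wazewski}.
\end{rem}

Section 2 contains the two identities and the lemma on bounded solutions. Theorem \ref{thmsteady} is proved in Section 3, and Theorem \ref{thmshrinker} in Section 4.

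\section{Preliminaries}

From now on $\rho\geq0$. Put $a=2(n-1)$, $k=\frac{n-2}2$ and $b=ak=(n-1)(n-2)$, so that \eqref{eqnODE} reads
\begin{equation}\label{eqnphi}
a\vphi\vphi''=\bar R-b(\vphi')^2-\vphi^2(\vphi'+\rho).
\end{equation}
All solutions are understood to be positive. For $x\geq0$ let
\[
V(x)=\int_0^x t^{n-3}(\rho t^2-\bar R)\,\df t .
\]
(In Theorem \ref{thmsteady} we may allow $n=2$, since then $\bar R=0$ and $V=0$.) Along a solution define
\[
E=(n-1)\vphi^{n-2}(\vphi')^2+V(\vphi),\qquad
Q=a\vphi^k\vphi'+\frac{\vphi^{k+2}}{k+2}.
\]
Differentiating and substituting \eqref{eqnphi}, we get
\begin{align}
E'&=-\vphi^{n-1}(\vphi')^2,\label{eqnE}\\
Q'&=\vphi^{k-1}(\bar R-\rho\vphi^2).\label{eqnQ}
\end{align}

\begin{lem}\label{lembounded}
If a complete solution $\vphi$ is bounded near one end of $\Real$, then $E$ tends to $\min_{[0,\infty)}V$ at that end. If the end is $-\infty$, then $\vphi$ is constant.
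\end{lem}

\begin{proof}
Let $\ell$ be the upper limit of $\vphi$ at the given end, and choose $c_j$ tending to this end with $\vphi(c_j)\to\ell$. Let $r_j$ maximize $\vphi(r)-(r-c_j)^2$ on $[c_j-1,c_j+1]$. From $(r_j-c_j)^2\leq\vphi(r_j)-\vphi(c_j)$ we get $r_j-c_j\to0$. So for large $j$ the maximum is interior, and
\[
\vphi(r_j)\to\ell,\qquad \vphi'(r_j)\to0,\qquad \vphi''(r_j)\leq2 .
\]
Thus $E(r_j)\to V(\ell)$. Being monotone, $E$ tends to $V(\ell)$ at the given end.

If $\ell=0$, then \eqref{eqnphi} at $r_j$ gives $\bar R\leq0$ in the limit, so $V$ is non-decreasing. If $\ell>0$, then the translates $\vphi(r_j+\cdot)$ converge in $C^1$ near $0$ to the solution with initial data $(\ell,0)$. The energy of this solution is identically $V(\ell)$, so the solution is constant by \eqref{eqnE}. Hence $\bar R=\rho\ell^2$ and $V'(x)=\rho x^{n-3}(x^2-\ell^2)$. In both cases $V(\ell)=\min V$.

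If the end is $-\infty$, then \eqref{eqnE} gives $E\leq\min V\leq V(\vphi)$ everywhere, and so $\vphi'\equiv0$.
\end{proof}

\section{Gradient Steady Yamabe Solitons}

In this section $\rho=0$. We show that $Q$ is monotone and deduce that Lemma \ref{lembounded} applies.

\begin{proof}[Proof of Theorem \ref{thmsteady}]
Let $\eps>0$. At a minimum point of $\vphi+\eps r^2$ we have $\vphi+\eps r^2\leq\vphi(0)$, and therefore
\[
\vphi\leq\vphi(0),\qquad \abs{\vphi'}=2\eps\abs{r}\leq2\sqrt{\eps\vphi(0)},\qquad \vphi''\geq-2\eps .
\]
Inserting this in \eqref{eqnphi} and letting $\eps\to0$ gives $\bar R\geq0$. By \eqref{eqnQ}, $Q\leq Q(0)$ on $(-\infty,0]$, that is,
\[
a\Big(\frac1\vphi\Big)'\geq\frac1{k+2}-\frac{Q(0)}{\vphi^{k+2}} .
\]
So there are $L,c>0$ such that $(1/\vphi)'\geq c$ wherever $r\leq0$ and $\vphi\geq L$. If $\vphi(r_0)>L$ for some $r_0\leq0$, then $\vphi>L$ and $(1/\vphi)'\geq c$ on all of $(-\infty,r_0]$, which is impossible for the positive function $1/\vphi$. Hence $\vphi\leq L$ on $(-\infty,0]$. By Lemma \ref{lembounded}, $\vphi$ is constant, and then $\bar R=0$ by \eqref{eqnphi}.
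\end{proof}

\section{Gradient Yamabe Shrinkers}

Now let $n\geq3$ and $\rho>0$, so that $V(x)\to\infty$ as $x\to\infty$. Set $\delta=\bar R-b\rho^2$. Condition \eqref{eqnthreshold} says that $\delta>0$.

\begin{lem}\label{lemend}
A non-constant complete solution satisfies $\vphi'<0$ near $-\infty$, and $\vphi\to\infty$ as $r\to-\infty$.
\end{lem}

\begin{proof}
By Lemma \ref{lembounded}, $\vphi$ is unbounded near $-\infty$. Thus $E(r_0)>0$ for some $r_0$, and $E>0$ on $(-\infty,r_0]$ by \eqref{eqnE}. At a zero of $\vphi'$ in this interval we have $V(\vphi)>0$, hence $\rho\vphi^2>\bar R$, hence $\vphi''<0$. So once $\vphi'$ is negative, it remains negative up to $r_0$. Since $\vphi$ is unbounded near $-\infty$, its derivative is negative at points arbitrarily far to the left. Both claims follow.
\end{proof}

When $\delta>0$, we write $x_0=\sqrt{2\bar R/\rho}$. Then
\begin{equation}\label{eqnx0}
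\rho x^2-\bar R\geq\tfrac12\rho x^2\qquad\text{for }x\geq x_0 .
\end{equation}

\begin{prop}\label{propexist}
If $\delta>0$, then there is a complete solution $\psi$ such that $\psi(0)=x_0$, $\psi'<0$ on $(-\infty,0]$, and $\psi'>-\rho$ on $\Real$.
\end{prop}

\begin{proof}
Let $\kappa=\sqrt{\bar R/b}$. By \eqref{eqnphi}, every solution satisfies
\begin{enumerate}
\item $\vphi''>0$ where $\vphi'=-\rho$;
\item $\vphi''<0$ where $\vphi'=0$ and $\vphi\geq x_0$;
\item $\vphi''<0$ where $\vphi'=\kappa$.
\end{enumerate}
For $s\in[-\rho,0]$, follow the solution with $\vphi(0)=x_0$ and $\vphi'(0)=s$ in the direction of decreasing $r$. As long as $\vphi'\in[-\rho,0]$ we have $x_0\leq\vphi\leq x_0+\rho\abs r$, so the solution can be continued. By (1) and (2), if $\vphi'$ reaches an endpoint of $[-\rho,0]$, then it leaves the interval there transversally. Hence the set of $s$ for which $\vphi'$ first reaches $0$, and the set for which it first reaches $-\rho$, are both open in $[-\rho,0]$. They are disjoint and contain $0$ and $-\rho$ respectively. By connectedness, some $s$ belongs to neither. The corresponding solution $\psi$ exists on $(-\infty,0]$, with $-\rho<\psi'<0$ there.

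Let $(-\infty,T)$ be its maximal interval. By (1) and (3), $-\rho<\psi'<\kappa$ throughout. Suppose that $T<\infty$. Then $\psi$ has a finite limit at $T$, which must be $0$ by maximality, and so $\psi\leq\rho(T-r)$. Near $T$, equation \eqref{eqnphi} gives
\[
a\psi\psi''\geq\delta-\rho\psi^2\geq\delta/2\qquad\text{wherever }\psi'\leq0 .
\]
If $\psi'\geq0$ at a point near $T$, then $\psi'$ stays positive afterwards, contrary to $\psi\to0$. So near $T$ we have $\psi'<0$, and thus $\psi''\geq\delta/(2a\rho(T-r))$. The right side is not integrable up to $T$, whereas $\psi'$ is bounded. Therefore $T=\infty$.
\end{proof}

\begin{prop}\label{propunique}
If $\delta>0$, then every non-constant complete solution $\vphi$ is a translate of $\psi$.
\end{prop}

\begin{proof}
By Lemma \ref{lemend}, $\psi$ maps $(-\infty,0]$ diffeomorphically onto $[x_0,\infty)$. Along this part of $\psi$ we can therefore write $\psi'=-p(\psi)$ and $Q=q(\psi)$, where $0<p<\rho$. The definition of $Q$ and \eqref{eqnQ} give
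\[
q(x)=-ax^kp(x)+\frac{x^{k+2}}{k+2},\qquad
q'(x)=\frac{x^{k-1}(\rho x^2-\bar R)}{p(x)} .
\]
By Lemma \ref{lemend} again, $\vphi>x_0$ and $\vphi'<0$ on some interval $J=(-\infty,r_0]$. On $J$, with $Q$ now evaluated along $\vphi$, put
\[
D=Q-q(\vphi)=a\vphi^k\big(\vphi'+p(\vphi)\big).
\]
Then
\begin{equation}\label{eqnD}
D'=-\vphi^{k-1}(\rho\vphi^2-\bar R)\Big(1+\frac{\vphi'}{p(\vphi)}\Big)=-hD,
\end{equation}
where, by \eqref{eqnx0} and $p<\rho$,
\[
h=\frac{\rho\vphi^2-\bar R}{a\vphi\,p(\vphi)}\geq\frac{\vphi}{2a}.
\]
Since $Q'<0$ and $\vphi'<0$ on $J$, we have $Q(r_0)\leq Q\leq\vphi^{k+2}/(k+2)$ there. Together with the formula for $q$ and $\vphi>x_0$, this gives a constant $C>0$ such that $\abs D\leq(C\vphi)^{k+2}$ on $J$.

Suppose that $D(r_0)\neq0$. By \eqref{eqnD}, $D$ has no zero on $J$, and $v=\abs D^{-1/(k+2)}$ satisfies
\[
v'=\frac{hv}{k+2}\geq\frac{\vphi v}{2a(k+2)}\geq\frac1{2a(k+2)C}.
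\]
This is impossible for a positive function on $(-\infty,r_0]$. Hence $D(r_0)=0$, which means that $(\vphi(r_0),\vphi'(r_0))$ is a value of $(\psi,\psi')$. Uniqueness for the initial value problem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmshrinker}]
For $\delta>0$, existence and uniqueness are Propositions \ref{propexist} and \ref{propunique}. The scalar curvature $\psi'+\rho$ is positive. It is not constant, because a positive affine function on $\Real$ is constant. So the metric is not isometric to a product soliton.

It remains to prove that $\delta>0$ is necessary and to find the limits. Let $\vphi$ be a non-constant complete solution, with $\delta$ arbitrary. In terms of $R=\vphi'+\rho$, equation \eqref{eqnphi} is
\begin{equation}\label{eqnR}
R'+mR=\frac{\delta}{a\vphi},\qquad m=\frac{\vphi^2-2b\rho+bR}{a\vphi}.
\end{equation}
We have just seen that $R>0$ if $\delta>0$. If $\delta\leq0$, then $R\exp\int m$ is non-increasing. In that case $R(r_1)\leq0$ would imply $\vphi'\leq-\rho$ on $[r_1,\infty)$, contrary to $\vphi>0$. So $R>0$ in every case. By Lemma \ref{lemend}, near $-\infty$ we also have $R<\rho$ and $m\geq1$, and thus $(e^rR)'\leq\delta e^r/(a\vphi)$. Integrating from $-\infty$ gives
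\[
0<R(r)\leq\frac\delta a\int_{-\infty}^r\frac{e^{t-r}}{\vphi(t)}\,\df t .
\]
Hence $\delta>0$. Since $\vphi\to\infty$ as $r\to-\infty$, we also get $R\to0$ there.

Finally, $V(\vphi)\leq E\leq E(0)$ for $r\geq0$, so $\vphi$ is bounded near $+\infty$, and $E\to\min V$ by Lemma \ref{lembounded}. The only minimum point of $V$ is $\sqrt{\bar R/\rho}$. Therefore $\vphi\to\sqrt{\bar R/\rho}$ and $\vphi'\to0$, that is $R\to\rho$, as $r\to\infty$.
\end{proof}

\end{document}
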